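\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\begin{document}
\title[The equations of the Clifford sphere]{The equations of the Clifford
sphere of an isoparametric hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cecil, Chi and Jensen characterized the isoparametric hypersurfaces of
Ferus, Karcher and M\"unzner by four sets of equations on the unit normal
bundle of a focal submanifold, three algebraic and one differential. Chi
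interpreted a solution as a Clifford sphere of ambient isometries.

We show that the first two sets suffice, on either focal submanifold and
for all multiplicities. Every continuous global solution of them comes from
a Clifford sphere, except for the multiplicities $(5,2)$, $(6,1)$ and
$(9,6)$, where even the four sets together have solutions whose sphere of
isometries is not round. Outside an explicit range of multiplicities, any
one of the four sets, imposed on any connected open subset, already gives
the Clifford sphere up to a sign.
\end{abstract}

\keywords{isoparametric hypersurface, Clifford system}
\subjclass{Primary 53C40}
\maketitle

\section{Introduction}

In~\cite{CCJ}, the isoparametric hypersurfaces of $FKM$-type~\cite{FKM} were
recognized among those with four principal curvatures in the following way.
Let $M$ be a focal submanifold, of codimension $m+1$ in the sphere, and let
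$N$ be the other multiplicity. At each point $(x,n)$ of the unit normal
bundle $U\cN$, choose an isometry $O$ from the kernel of the shape operator
$A_n$ to the normal vectors perpendicular to $n$. In frames adapted to $O$,
impose
\begin{align}
F^{\mu}_{\alpha p}&=F^{\mu}_{\alpha\;p-m},\label{e1}\\
F^{\alpha}_{a+m\;b}&=-F^{\alpha}_{b+m\;a},\label{e2}\\
F^{\mu}_{a+m\;b}&=-F^{\mu}_{b+m\;a},\label{e3}\\
\omega^{b}_{a}-\omega^{b+m}_{a+m}&=\textstyle\sum_{p}L^{p}_{ba}
(\theta^{p-m}+\theta^{p}).\label{e4}
\end{align}
Section 2.2 restates these equations without frames. Chi~\cite{Ch} observed
that a solution foliates $U\cN$ by the graphs of a family $\cC$ of ambient
isometries. His main theorem states that $\cC$ is a Clifford sphere if and
only if \eqref{e1} through \eqref{e4} hold.

Two reductions of the system are known. Under an additional spanning
property of the second fundamental form, \eqref{e1} implies the other
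equations~\cite{CCJ}. When $m<N$, the first three imply the
fourth~\cite[Section 3]{Ch2}. The hypersurfaces themselves have since been
classified \cite{St,CCJ,Im,Ch2,Ch3,Ch4}. The classification does not by
itself say which fields $O$ solve the equations, or which focal submanifolds
carry such a field.

Our purpose is to find out how much of the system is needed, without a
spanning hypothesis and on both focal submanifolds. We prove in
Theorem~\ref{main} that a continuous solution of \eqref{e1} and \eqref{e2}
on $U\cN$ forces $M$ to be the zero set of a Clifford system, for all
multiplicities. It also forces $\cC$ to be a Clifford sphere, unless
$$
(m,N)=(5,2),\ (6,1)\ \text{or}\ (9,6).
$$
These three exceptions are genuine. In each of them all four equations have
smooth global solutions for which $\cC$ is not round. The roundness
assertion of~\cite{Ch}, which is stated with no inequality between $m$ and
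$N$, must therefore be amended in exactly these cases. Its conclusion that
the hypersurface is of $FKM$-type is not affected.

We then consider the equations one at a time. Suppose that $m<N$ or
$N\geq4$, and that $\{m,N\}$ is none of the four \emph{anomalous} pairs
$\{3,4\}$, $\{4,5\}$, $\{6,9\}$, $\{7,8\}$. Theorem~\ref{single} says that
any one of the four equations, on any connected open subset of $U\cN$, implies
that $O$ or $-O$ comes from a Clifford sphere. The only exception is
\eqref{e4} when $m=2$. In contrast, for each $N\leq3$ there are infinitely
many focal submanifolds that carry local solutions of all four equations and
are not zero sets of Clifford systems. We do not determine the solutions of
the individual equations in the cases left out of Theorem~\ref{single}.

The starting point is Proposition~\ref{point}: if \eqref{e1} and \eqref{e2}
hold at a \emph{single} point, then so does \eqref{e3}, and $O$ extends to
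an ambient involution whose quadratic form vanishes on $M$. Its proof rests
on the expansion formula of Ozeki and Takeuchi~\cite{OT}, as does~\cite{Ch},
and on great spheres in the other focal submanifold, whose relation to the
Clifford sphere goes back to~\cite{FKM} (see also~\cite{Im}). It does not
use the classification. The later sections do, together with the quadratic
forms vanishing on a focal submanifold, which were studied by
Solomon~\cite{So} and by Ge and Tang~\cite{GT}.

\section{Preliminaries}

\subsection{The two focal submanifolds}

We recall some facts from~\cite{Mu,OT}. Let $l=m+N+1$ and $V=\R^{2l}$, and
let $M'$ be the other focal submanifold. Let $F$ be the Cartan--M\"unzner
polynomial with $F=1$ on $M$, and put
$$
G=\tfrac12(|z|^4-F),\qquad G'=|z|^4-G.
$$
These quartics are nonnegative and vanish on $M$ and $M'$, respectively.
Their Laplacians are $8(m+1)|z|^2$ and $8(N+1)|z|^2$.

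For $u=(x,n)\in U\cN$, let $E_v=\cN_x\ominus\R n$, and let $E_0,E_+,E_-$ be
the eigenspaces of $A_n$ for the eigenvalues $0,1,-1$. Their dimensions are
$m,N,N$. For $a\in E_v$, the three diagonal blocks of $A_a$ in this
decomposition vanish. The planes spanned by $x$ and $n$ cover $V$. The
gradients of $G$ and $G'$ are tangent to them, and
\begin{equation}\label{plane}
G(sx+tn)=4s^2t^2,\qquad G'(sx+tn)=(s^2-t^2)^2.
\end{equation}
The point $n$ lies in $M$ and has normal space $\R x\oplus E_0$. The points
$x^{\pm}=(x\pm n)/\sqrt2$ lie in $M'$ and have normal spaces
$\R x^{\mp}\oplus E_{\pm}$. The shape operator of $M'$ at $x^{\pm}$ in the
direction $x^{\mp}$ has kernel $E_{\mp}$, and its other two eigenspaces are
$E_v$ and $E_0$.

Let $S$ be the second fundamental form of $M$ at $x$. For $y$ tangent and
$w$ normal, the expansion of Ozeki and Takeuchi reads
\begin{equation}\label{OT}
G(tx+y+w)=4t^2|w|^2-4t\ip{A_wy}{y}+|S(y,y)|^2+\cdots,
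\end{equation}
where the omitted terms do not contain $t$ and vanish for $w=0$. In terms of
the symmetric $4$-linear form of $G$, this gives, for tangent $y,y',y''$,
\begin{equation}\label{polar}
\ip{A_wy}{y'}=-3G(x,w,y,y'),\qquad G(x,y,y',y'')=0.
\end{equation}
The same formulas hold for $M'$ and $G'$. On four mutually orthogonal
vectors, $G'=-G$.

\subsection{The four equations}

Given an isometry $O:E_0\to E_v$ at $u$, define a symmetric involution $Q_u$
of $V$ by
$$
Q_ux=n,\qquad Q_u|_{E_0}=O,\qquad Q_u|_{E_{\pm}}=\mp I.
$$
The adapted frames of~\cite{Ch} satisfy $OX_p=-X_{p-m}$. Writing the base
point of a shape operator as a superscript, the first three equations say
that, for all $p\in E_0$, $y\in E_+$ and $z\in E_-$,
\begin{align}
\ip{A^x_{Op}y}{z}+\ip{A^n_py}{z}&=0,\tag{\ref{e1}}\\
\ip{A^x_{Op}p}{y}&=0,\tag{\ref{e2}}\\
\ip{A^x_{Op}p}{z}&=0.\tag{\ref{e3}}
\end{align}
Subbundles of the trivial bundle $V$ carry the connections induced by
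orthogonal projection. Equation \eqref{e4} says that $O$ is parallel along
the distribution
$$
{\bf\Delta}_u=\{(X,Q_uX):X\in T_xM\}.
$$
Whatever $O$ is, ${\bf\Delta}$ contains the distributions
$\{(y,\mp y):y\in E_{\pm}\}$. Their leaves are the $N$-spheres on which
$x^{\pm}$ is constant. Fields $O$ will be continuous, and smooth whenever
\eqref{e4} is imposed. We write $\cC$ for the set of the $Q_u$.

\subsection{Clifford systems}

A Clifford system consists of anticommuting symmetric involutions
$P_0,\dots,P_k$ of $V$. Its Clifford sphere $\Sigma$ is the set of all
$\sum c_iP_i$ with $\sum c_i^2=1$. By~\cite{FKM}, if $l>k+1$ then
$\sum\ip{P_iz}{z}^2$ is the quartic $G$ of a focal submanifold $M_+$, with
multiplicities $(k,l-k-1)$. The other focal submanifold is denoted by $M_-$.

\begin{definition}
$M$ is a \emph{Clifford variety} if it is the $M_+$ of a Clifford system.
A field $O$ is \emph{Clifford} if all the $Q_u$ lie in the Clifford sphere
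of one such system.
\end{definition}

A Clifford field solves all four equations~\cite{Ch}. We shall use the
following facts from~\cite{FKM}.
\begin{itemize}
\item $l$ is a multiple of $\delta(k)$, where
$\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8$ and $\delta(k+8)=16\delta(k)$.
\item The multiplicities with $k>l-k-1$ are $(2,1)$, $(4,3)$, $(5,2)$,
$(6,1)$, $(8,7)$ and $(9,6)$. All others satisfy $l\geq3k$, except $(3,4)$,
$(6,9)$ and $(7,8)$.
\item The families $(2,1)$, $(5,2)$, $(6,1)$, and the family $(4,3)$ with
$P_0\cdots P_4\neq\pm I$, are congruent to the families $(1,2)$, $(2,5)$,
$(1,6)$, $(3,4)$. In these eight cases $M_-$ is a Clifford variety too.
\end{itemize}
The classification theorem, completed in~\cite{Ch4}, states that an
isoparametric family with four principal curvatures either comes from a
Clifford system, or consists of the orbits of $SO(5)$ in $\Lambda^2\R^5$ or
of $U(5)$ in $\Lambda^2{\mathbb C}^5$. The last two have multiplicities
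$\{2,2\}$ and $\{4,5\}$.

\section{The symmetry attached to a single point}

Let $\cP(M)$ be the space of symmetric operators $P$ with $\ip{Px}{x}=0$ on
$M$, and let $\cQ(M)$ be the set of involutions in it. Differentiating, we
see that for $P\in\cP(M)$
\begin{equation}\label{shape}
Px\in\cN_x,\qquad \ip{A_{Px}y}{y'}=-\ip{Py}{y'}.
\end{equation}
Since unit normals lie in $M$ and $M$ is minimal, $\tr P=0$. For any
symmetric $P$ and $z=sx+tn$, \eqref{plane} gives
$$
\ip{Pz}{\nabla G'}=4(s^2-t^2)\big(s^2\ip{Px}{x}-t^2\ip{Pn}{n}\big).
$$
Hence
\begin{equation}\label{inv}
P\in\cP(M)\iff\ip{Pz}{\nabla G'(z)}=0\ \text{ for all }z.
\end{equation}

\begin{lemma}\label{dict}
Let $V_{\pm}$ be the $\pm1$-eigenspaces of $Q_u$. Then $G'$ vanishes on
$V_+$ if and only if \eqref{e1} and \eqref{e2} hold at $u$. It vanishes on
$V_-$ if and only if \eqref{e1} and \eqref{e3} hold at $u$.
\end{lemma}

\begin{proof}
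We have $V_+=\R x^+\oplus T$, where
$$
T=\{p+Op:p\in E_0\}\oplus E_-
$$
is tangent to $M'$ at $x^+$. By \eqref{OT}, $G'$ vanishes on $V_+$ exactly
when the second fundamental form of $M'$ vanishes on $T$. Its component in
the direction $x^-$ does, because $|Op|=|p|$. The shape operator $A'_y$ of
$M'$ in a direction $y\in E_+$ has no diagonal blocks, so only two kinds of
terms remain. By \eqref{polar}, for $z\in E_-$,
\begin{equation}\label{d1}
\sqrt2\,\ip{A'_y(p+Op)}{z}=3G(x+n,y,p+Op,z)
=-\ip{A^x_{Op}y}{z}-\ip{A^n_py}{z}.
\end{equation}
Moreover $G(x-n,y,p,Op)=0$, since $y,p,Op$ are tangent to $M'$ at $x^-$. So
\begin{equation}\label{d2}
\sqrt2\,\ip{A'_yp}{Op}=6G(x,y,p,Op)=-2\ip{A^x_{Op}p}{y}.
\end{equation}
This proves the first assertion. The second follows on replacing $(n,O)$ by
$(-n,-O)$.
\end{proof}

\begin{proposition}\label{point}
For an isometry $O$ at one point $u$, the following are equivalent.
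\begin{enumerate}
\item[(a)] \eqref{e1} and \eqref{e2} hold at $u$.
\item[(b)] \eqref{e1}, \eqref{e2} and \eqref{e3} hold at $u$.
\item[(c)] $Q_u\in\cQ(M)$.
\end{enumerate}
Moreover, if $Q\in\cQ(M)$ and $x\in M$, then $Q=Q_u$ for $u=(x,Qx)$ and
$O=Q|_{E_0}$.
\end{proposition}

\begin{proof}
Both $V_+$ and $V_-$ have dimension $l$. Decompose $G'$ by bidegree in
$(z_+,z_-)\in V_+\oplus V_-$, and let $\Delta_{\pm}$ be the two partial
Laplacians.

Assume (a). The nonnegative quartic $G'$ vanishes on $V_+$, hence to second
order, so $G'=G_{22}+G_{13}+G_{04}$. Its Laplacian gives
$$
\Delta_-G_{22}=8(N+1)|z_+|^2,\qquad
\Delta_+G_{22}+\Delta_-G_{04}=8(N+1)|z_-|^2.
$$
Apply $\Delta_+$ to the first equation and $\Delta_-$ to the second. As the
two dimensions agree, $\Delta_-^2G_{04}=0$. Thus $G_{04}=G'|_{V_-}$ has mean
zero on the unit sphere of $V_-$. Being nonnegative, it vanishes, and
Lemma~\ref{dict} gives (b).

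By the same lemma and nonnegativity, (b) is equivalent to $G'=G_{22}$. This
means $\ip{Q_uz}{\nabla G'}=0$, which is (c) by \eqref{inv}.

Finally, let $Q\in\cQ(M)$ and $n=Qx$. By \eqref{shape} and the orthogonality
of $Q$, we have $Q=\mp I$ on $E_{\pm}$. Also $QE_0$ is perpendicular to
$T_xM$, $x$ and $n$, so $QE_0=E_v$.
\end{proof}

This already settles the case $m<N$, with no appeal to the classification.

\begin{corollary}\label{small}
If $m<N$, every solution of \eqref{e1} and \eqref{e2} on a nonempty open
subset of $U\cN$ is Clifford.
\end{corollary}

\begin{proof}
We claim that $P\mapsto Px$ is injective on $\cP(M)$. If $Px=0$, the
bilinear form of $P$ vanishes on $T_xM$ by \eqref{shape}. For a unit normal
$n$, the form of $A^n_{Pn}$ then vanishes on $E_+\oplus E_-$, so its rank is
at most $2m$. A nonzero normal vector has a shape operator of rank $2N$.
Hence $Pn=0$ for every $n$, and so $P=0$.

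Choose $x$ so that its fiber meets the given open set. By
Proposition~\ref{point}, $P\mapsto Px$ is an isomorphism
$\cP(M)\to\cN_x$, and $P^2=|Px|^2I$ on an open cone in $\cP(M)$, hence on
all of it. So $\cP(M)$ is spanned by a Clifford system $P_0,\dots,P_m$. The
$P_i$ give an orthonormal normal frame at each point of $M$, so
$\sum\ip{P_iz}{z}^2=G$ by \eqref{plane}.
\end{proof}

The proposition also provides a way to construct solutions.

\begin{corollary}\label{build}
Let $\cC$ be an $m$-dimensional submanifold of $\cP(M)$ contained in
$\cQ(M)$. Suppose $(x,Q)\mapsto(x,Qx)$ maps an open subset of $M\times\cC$
diffeomorphically onto an open set $U\subset U\cN$. Then $O=Q|_{E_0}$ solves
all four equations on $U$.
\end{corollary}

\begin{proof}
The first three equations hold by Proposition~\ref{point}. The graph of each
$Q$ is tangent to ${\bf\Delta}$. Along it, the constant orthogonal map $Q$
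carries $E_0$ to $E_v$, so $O$ is parallel.
\end{proof}

\section{The quadrics through a focal submanifold}

We now compute $\cQ(M)$, beginning with the two families that do not come
from Clifford systems.

\begin{lemma}\label{exc}
If $\{m,N\}=\{2,2\}$ or $\{4,5\}$, then $\cQ(M)$ is empty.
\end{lemma}

\begin{proof}
Here $V=\Lambda^2{\mathbb F}^5$ with ${\mathbb F}=\R$ or ${\mathbb C}$. By
homogeneity it suffices to examine one point of each unit normal bundle.

Let $M$ first be the set of unit decomposable bivectors. Write
$e_{ij}=e_i\wedge e_j$, and take $x=e_{12}$ and $n=e_{34}$. Then
$$
E_0=(\operatorname{Im}{\mathbb F})e_{12}\oplus\hat E_0,\qquad
E_v=(\operatorname{Im}{\mathbb F})e_{34}\oplus\hat E_v,
$$
where $\hat E_0={\mathbb F}e_{15}\oplus{\mathbb F}e_{25}$ and
$\hat E_v={\mathbb F}e_{35}\oplus{\mathbb F}e_{45}$. The space
$E_+\oplus E_-$ consists of the $2\times2$ matrices $y=\sum y_{ij}e_{ij}$
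with $i\in\{1,2\}$ and $j\in\{3,4\}$. The relation $z\wedge z=0$ gives
$$
\ip{A_wY}{Y'}=-\ip{Y\wedge Y'}{e_{12}\wedge w}.
$$
In particular $\ip{A_ny}{y}=2\operatorname{Re}\det y$, so the nonzero
elements of $E_+$ are invertible matrices. Also, $S(y,\cdot)$ on $E_0$
annihilates $(\operatorname{Im}{\mathbb F})e_{12}$, and maps $\hat E_0$ to
$\hat E_v$ by the transpose of $y$, up to a fixed change of basis.

Let $p\in E_0$ have a nonzero component in $\hat E_0$. Then
$S(E_+,p)=\hat E_v$, so \eqref{e2} requires $Op\perp\hat E_v$. Such $p$ are
dense, so no isometry satisfies \eqref{e2}.

On $M'$ at $(x^+,x^-)$, the spaces $E_+,E_-$ take the roles of $E_v,E_0$. By
the computation in \eqref{d2}, equation \eqref{e1} would require the maps
$S(y,\cdot)|_{E_0}$ with $y\in E_+$ and with $y\in E_-$ to form the same
space. They do not, since $y\mapsto S(y,\cdot)|_{E_0}$ is injective on
$E_+\oplus E_-$.
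\end{proof}

The next lemma is in essence due to Solomon~\cite{So}; compare~\cite{GT}.
For symmetric $P$, define $LP$ by
$\ip{(LP)z}{z}=\frac18\tr(P\operatorname{Hess}G(z))$, and define $L'P$
likewise from $G'$. Then
\begin{equation}\label{sum}
LP+L'P=P+\tfrac12(\tr P)I.
\end{equation}

\begin{lemma}\label{eigen}
$P\in\cP(M)$ if and only if $L'P=-(N+1)P$. Equivalently, $\tr P=0$ and
$LP=(N+2)P$.
\end{lemma}

\begin{proof}
Taking the Laplacian in \eqref{inv} gives $L'P=-(N+1)P$. Conversely, assume
this equation and put $f(z)=\ip{Pz}{z}$. By \eqref{OT}, $\ip{(LP)x}{x}$ is
the trace of $P$ on $\cN_x$, and similarly on $M'$. So the mean of $f$ over
the unit normal sphere of $M'$ at $x^+$ is $-f(x^+)$.

The volume of an isoparametric hypersurface induces a measure on the pairs
$(x^+,x^-)$ that is symmetric, and round on each normal sphere. Integrating
$(f(x^+)+f(x^-))^2$ against it gives zero. Hence $f(x)+f(n)=0$ on $U\cN$.
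Now \eqref{sum} at $x$ reads $-(m+N+3)f(x)=\frac12\tr P$. So $f$ is constant
on $M$, and therefore zero there. The last assertion follows from
\eqref{sum}.
\end{proof}

\begin{proposition}\label{list}
Let $P_0,\dots,P_k$ be a Clifford system, and let $k'=l-k-1\geq1$.
\begin{enumerate}
\item[(a)] $\cQ(M_-)$ is the set of symmetric involutions that anticommute
with all the $P_i$.
\item[(b)] If $k\leq k'$, then $\cQ(M_+)=\Sigma$.
\item[(c)] If $k=k'+1$, then $\cQ(M_+)$ is the disjoint union of $\Sigma$
and another Clifford sphere, of dimension at most $k$.
\item[(d)] If $(k,k')=(9,6)$ and $J=P_0\cdots P_9$, then
$\cQ(M_+)=\{e^{\phi J}P:\phi\in\R,\ P\in\Sigma\}$.
\item[(e)] If $k\geq4$ and $P_0\cdots P_4\in\cP(M_+)$, then $l=8$ and $M_-$
is a Clifford variety.
\end{enumerate}
\end{proposition}

\begin{proof}
For $M_+$ we have
$$
LP=\tfrac12\sum\tr(P_iP)P_i+\sum P_iPP_i.
$$
On the span of the $P_i$, $L=k'+2$. The orthogonal complement splits into
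joint eigenspaces of the commuting involutions $P\mapsto P_iPP_i$. On one
whose elements anticommute with exactly $j$ of the $P_i$, we have
$L=k+1-2j$. By Lemma~\ref{eigen}, $\cP(M_-)$ is given by $j=k+1$. Likewise
$\cP(M_+)$ is spanned by the $P_i$ and the traceless operators with
$2j=k-k'-1$. This proves (a) and (b).

In (c), an element of $\cP(M_+)$ is $P+C$, with $P$ in the span of the $P_i$
and $C$ traceless and commuting with them. If its square is $I$, then $PC$
commutes with all $P_i$, which forces $P=0$ or $C=0$. Here $k=2,4$ or $8$,
and $V$ is a sum of two irreducible modules. So the commutant is
$M_2({\mathbb F})$ or ${\mathbb F}\oplus{\mathbb F}$, with
${\mathbb F}={\mathbb C},{\mathbb H},\R$, respectively. Its traceless
symmetric involutions form a Clifford sphere of dimension
$\dim_{\R}{\mathbb F}$ or $0$.

In (d), the products of the $P_i$ form a basis of $\operatorname{End}V$, and
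those with $j=1$ are the $JP_i$. For $P,P'$ in the span of the $P_i$,
$$
(P+JP')^2=(|P|^2+|P'|^2)I+J(P'P-PP').
$$
This is scalar exactly when $P$ and $P'$ are linearly dependent.

In (e), $j=k-4$, which gives $l=8$. Since $P_0\cdots P_4$ is traceless, we
are in one of the eight cases listed in Section 2.3.
\end{proof}

\section{One equation at a time}

Fix a Clifford system with $k+1$ generators. Every unit normal of $M_+$ at
$x$ can be written $n=P_0x$ after rotating the system. Let $R\cong\R^k$ be
the orthogonal complement of $P_0$ in the span of the system, and write
$P_a$ for the operator corresponding to $a\in R$. We let $\Lambda^2R$ act on
$V$ by $a\wedge b\mapsto P_aP_b$ for $a\perp b$.

Let $V_{\pm}$ be the eigenspaces of $P_0$. Then $x^{\pm}\in V_{\pm}$, and
two unit vectors $x^{\pm}\in V_{\pm}$ arise in this way exactly when
$x^-\perp P_ax^+$ for all $a\in R$. The $\mp1$-eigenspace of $A_n$ is
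$$
W_{\pm}=V_{\pm}\ominus\spn\{x^{\pm},\ P_ax^{\mp}:a\in R\}.
$$
For $\xi\in\Lambda^2R$, let $\beta^{\pm}(\xi)$ be the projection of
$\xi x^{\pm}$ to $W_{\pm}$.

We shall twice use the fact that a local parallel section of an analytic
bundle with analytic connection over a simply connected manifold extends to
a global one.

\subsection{The focal submanifold $M_+$}

\begin{proposition}\label{plus}
Let $M=M_+$, with $m<N$ and $N\geq2m-1$. Suppose $O$ solves one of the four
equations on a connected open set, with $m\neq2$ in the case of \eqref{e4}.
Then $O$ or $-O$ is Clifford. In the case of \eqref{e1}, $O$ is Clifford.
\end{proposition}

\begin{proof}
Write $O(P_an)=-P_{ga}x$ with $g$ orthogonal on $R$. The Clifford field is
$g=I$.

Equation \eqref{e1} says that $P_cW_-\perp W_+$ for $c=a-ga$. The space
$P_cW_-$ is also perpendicular to $x^+$. If $c\neq0$, it is therefore an
$N$-dimensional subspace of the $m$-dimensional space $\{P_ex^-:e\in R\}$,
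which is impossible. So $g=I$.

Equation \eqref{e2} says that $\beta^-(a\wedge ga)=0$. Suppose
$\beta^-(a\wedge b)=0$ for orthonormal $a,b$. Then $P_aP_bx^-=P_cx^+$ for a
unit vector $c\perp a,b$. With $a$ and $x^+$ fixed, $x^-$ is thus determined
by an oriented plane in $a^{\perp}$. These planes depend on at most
$2(m-3)$ parameters, whereas $x^-$ ranges over an $N$-sphere. Hence
$ga=\pm a$ for generic $(u,a)$, and $g=\pm I$ by continuity. Equation
\eqref{e3} is treated in the same way.

Now assume \eqref{e4}. On the $N$-sphere where $P_0$ and $x^+$ are constant,
the frames $P_ax$ and $P_an$ have the same connection form
$\frac12\ip{P_a\,dx^-}{P_bx^-}$, so $g$ is parallel there. Along the great
circle $\cos t\,x^-+\sin t\,y$, with $y\in W_-$ a unit vector, this form is
$\frac12\Gamma\,dt$ for the constant skew matrix
$$
\Gamma_{ab}=\ip{P_ay}{P_bx^-}.
$$
Hence $g$ commutes with the holonomy $\exp(\pi\Gamma)$. We have
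$\|\Gamma\|<1$ unless $y=P_aP_bx^-$ for some orthonormal $a,b$. Such $y$
depend on at most $2(m-2)<N-1$ parameters. So for generic $y$, $\Gamma$ is a
polynomial in $\exp(\pi\Gamma)$, and it follows that $g$ commutes with
$\Gamma$ for all $y$.

Consequently the matrix $g$ is constant along $W_-$, and likewise along
$W_+$. By the structure equations~\cite[Section 2.2]{Ch}, the component of a
bracket $[y,z]$, $y\in W_-$, $z\in W_+$, along $P_cn$ is a fixed nonzero
multiple of $\ip{P_cy}{z}$. We saw above that this form is nonzero for
$c\neq0$. So these brackets generate $TM$, and $g$ is locally constant in
$x$ for fixed $P_0$.

By analytic continuation, this constant commutes with $\Gamma$ for all
$x\in M$ and $y\in W_-$. Since $l>2m$, every orthonormal pair in $V_-$
occurs as a pair $(x^-,y)$. The same holds for $V_+$. The resulting matrices
span ${\mathfrak{so}}(m)$, because $\Lambda^2R$ acts faithfully on $V$.
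Therefore $g=\pm I$ if $m\neq2$.
\end{proof}

\subsection{The focal submanifold $M_-$}

At the point $(x^+,x^-)$ of the unit normal bundle of $M_-$, the map $O$ is
an isometry $W_+\to W_-$. By \eqref{shape}, \eqref{d1} and \eqref{d2},
equation \eqref{e1} becomes
$$
O\beta^+=\beta^-,
$$
and each of \eqref{e2} and \eqref{e3} becomes
\begin{equation}\label{skew}
\ip{P_ap}{Op}=0\qquad(a\in R,\ p\in W_+).
\end{equation}
Equation \eqref{e4} implies that $O$ is parallel when $x$ is fixed and $P_0$
moves in $\Sigma$.

Products of three distinct generators are skew-symmetric, so
$\ip{\xi x^+}{P_ex^-}=-\ip{\xi x^-}{P_ex^+}$. Hence
\begin{equation}\label{gram}
\ip{\beta^+\xi}{\beta^+\eta}-\ip{\beta^-\xi}{\beta^-\eta}
=\ip{\xi x^+}{\eta x^+}-\ip{\xi x^-}{\eta x^-}.
\end{equation}
In particular $|\beta^+(a\wedge b)|=|\beta^-(a\wedge b)|$.

\begin{lemma}\label{five}
Let $k\geq4$. If $O\beta^+=\pm\beta^-$ at each point of a nonempty open set,
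then $l=8$ and $M_-$ is a Clifford variety.
\end{lemma}

\begin{proof}
For $\xi=a\wedge b$ and $\eta=c\wedge d$, with $a,b,c,d$ orthonormal, the
right side of \eqref{gram} is $-2\ip{P_0P_aP_bP_cP_dx}{x}$. It vanishes on
an open set, hence for all $x\in M_+$ by analyticity. Now apply
Proposition~\ref{list}(e).
\end{proof}

The next two lemmas reduce the other three equations to this situation.

\begin{lemma}\label{range}
Let $k\geq2$. If \eqref{e2}, \eqref{e3} or \eqref{e4} holds on an open set,
then $O\beta^+(a\wedge R)=\beta^-(a\wedge R)$ there, for every unit vector
$a\in R$.
\end{lemma}

\begin{proof}
Let $T:W_+\to W_-$ be $P_a$ followed by projection. The images of $I-T^*T$
and $I-TT^*$ are $\beta^+(a\wedge R)$ and $\beta^-(a\wedge R)$. If
\eqref{skew} holds, then $O^{-1}T$ is skew-symmetric. So
$OT^*TO^{-1}=TT^*$, which gives the claim.

If \eqref{e4} holds, then $O$ intertwines the holonomies of $W_+$ and $W_-$
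around the circle $P(t)=\cos t\,P_0+\sin t\,P_a$ in $\Sigma$. It suffices to
show that their $(-1)$-eigenspaces are
$W_{\pm}\ominus\beta^{\pm}(a\wedge R)$. Put
$$
K=\{P_ex:e\in R,\ e\perp a\},\qquad H=(K+P_0P_aK)\ominus K.
$$
Let $Y$ be the smallest subspace that contains $x$ and $K$ and is invariant
under $P_0$ and $P_a$. The quadratic form of a product of one, two or three
distinct generators vanishes at $x$. This gives the orthogonal decomposition
$$
Y=\spn\{x,P_0x,P_ax,P_0P_ax\}\oplus(K\oplus H)\oplus P(t)(K\oplus H).
$$
Along the circle, $W_{\pm}$ is therefore the sum of two parallel subbundles.
One is the $\pm1$-eigenspace of $P(t)$ in $Y^{\perp}$. The other is
$(I\pm P(t))H$, which equals $\beta^{\pm}(a\wedge R)$ at $t=0$.

On the first, parallel transport is $\exp(\frac t2P_aP_0)$, so the holonomy
is $-I$. Trivialize the second by $h\mapsto(h\pm P(t)h)/\sqrt2$. Its
connection form is then $\frac12\Gamma\,dt$, where $\Gamma$ is the
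compression of $P_0P_a$ to $H$. If $|\Gamma h|=|h|$, then $P_0P_ah\in H$. In
that case $h$ is perpendicular to both $K$ and $P_0P_aK$, so $h=0$. Thus
$\|\Gamma\|<1$, and the holonomy $\exp(-\pi\Gamma)$ does not have the
eigenvalue $-1$.
\end{proof}

\begin{lemma}\label{generic}
Let $k\geq4$ and $l\geq3k$, with $P_0\cdots P_4\neq\pm I$ if $k=4$. For
generic $(x,n)$ and generic orthonormal $a,b\in R$, the map $\beta^+$ is
injective on $X=a\wedge R+b\wedge R$.
\end{lemma}

\begin{proof}
By analyticity one example suffices, so we fix $P_0$, $a$ and $b$. Note that
$\dim X=2k-3$. Since $l\geq3k$ and $\delta(k)$ divides $l$, we have
\begin{equation}\label{size}
l>\max(3k-2,\ 4k-9).
\end{equation}

An element of $X$ has rank at most $4$. If $k\geq5$, its kernel in $V_+$
therefore has dimension $0$ or $l/2$, provided it is nonzero. The singular
elements form a proper algebraic subset of the projective space of $X$, so
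their kernels sweep out a set of dimension at most $2k-5+l/2<l$. If $k=4$,
the nonzero kernels are the eigenspaces of $P_1P_2P_3P_4$ in $V_+$, which
are proper subspaces. In either case we may choose $x^+$ so that
$\xi x^+\neq0$ for all nonzero $\xi\in X$. We may also require that
$\ip{P_cP_dP_aP_bx^+}{x^+}\neq0$ for some orthonormal $c,d\perp a,b$.

The vector $x^-$ now ranges over a sphere of dimension $l-k-1$. If $\beta^+$
is not injective on $X$, then $x^-=P_w\xi x^+$ for a unit vector $w\in R$
and some $\xi\in X$ with $|\xi x^+|=1$. Such pairs $(w,\xi)$ form a manifold
of dimension $3k-5$. They must also satisfy $\lambda_w\xi=0$, where
$\lambda_w:X\to R$ is defined by
$$
\ip{\lambda_w\xi}{e}=\ip{P_w\xi x^+}{P_ex^+}.
$$
If $\ip wa\neq0$, then $\ip{\lambda_w(a\wedge e)}{e}=\ip wa|e|^2$ for
$e\perp a,w$, so $\lambda_w$ has rank at least $k-2$. The same holds if
$\ip wb\neq0$. The remaining $w$ have codimension $2$. For them,
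$\lambda_w(w\wedge a)=a$ and $\lambda_w(w\wedge b)=b$. Moreover
$\lambda_w(a\wedge b)$ is perpendicular to $a$ and $b$, and is nonzero
outside a proper subspace of these $w$.

The condition $\lambda_w\xi=0$ thus has codimension at least $\min(k-2,5)$.
By \eqref{size}, $3k-5-\min(k-2,5)<l-k-1$. So $\beta^+$ is injective on $X$
for some $x^-$.
\end{proof}

\begin{proposition}\label{minus}
Let $M=M_-$, with $k\geq4$ and $l\geq3k$. Then none of the four equations
has a solution on a nonempty open set.
\end{proposition}

\begin{proof}
Since $l>8$, Lemma~\ref{five} excludes \eqref{e1}. Suppose one of the other
equations holds, and assume first that Lemma~\ref{generic} applies. By
Lemma~\ref{range}, generically
$$
O^{-1}\beta^-(a\wedge b)\in\beta^+(a\wedge R)\cap\beta^+(b\wedge R)
=\R\,\beta^+(a\wedge b).
$$
The lengths agree by \eqref{gram}, so
$O\beta^+(a\wedge b)=\pm\beta^-(a\wedge b)$. At a generic point, one sign
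holds on an open set of pairs $(a,b)$, and hence for all pairs. This
contradicts Lemma~\ref{five}.

There remains the case $k=4$, $P_1P_2P_3P_4=\pm P_0$. The Clifford algebra
then acts through $M_2({\mathbb H})$, so the submodule generated by $x$ has
dimension at most $16$. Its part in $V_{\pm}$ contains the eight orthonormal
vectors given by $x^{\pm}$, the $P_ex^{\mp}$, and the $P_aP_ex^{\pm}$ with
$e\perp a$. The orthogonal complement $V'$ of this submodule is nonzero, and
$$
V'\cap V_{\pm}=W_{\pm}\ominus\beta^{\pm}(a\wedge R).
$$
By Lemma~\ref{range}, $O$ maps $V'\cap V_+$ onto $V'\cap V_-$.

On these spaces $O$ commutes with every $P_aP_b$. Under \eqref{skew}, this
follows from $P_aO=-O^{-1}P_a$. Under \eqref{e4}, it follows because the two
eigenbundles in $V'$ over $\Sigma$ both have curvature
$\frac14dP\wedge dP$. So $O$ commutes with $P_1P_2P_3P_4=\pm P_0$, which is
absurd.
\end{proof}

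\section{The main theorems}

One topological step remains. For $k\leq3$, write a Clifford system on
$\R^l\oplus\R^l$ as
$$
P_0(v,w)=(v,-w),\quad P_1(v,w)=(w,v),\quad P_{1+i}(v,w)=(J_iw,-J_iv),
$$
where $J_1,\dots,J_{k-1}$ are anticommuting orthogonal complex structures.
By Proposition~\ref{list}(a), $\cQ(M_-)$ consists of the maps
\begin{equation}\label{model}
(v,w)\mapsto(-Jw,Jv),
\end{equation}
where $J$ is an orthogonal complex structure anticommuting with the $J_i$.
For $k=3$, this means $J=J_1J_2\sigma$ with $\sigma$ a quaternion-linear
symmetric involution. Fix a unit vector $v$. The unit normals of $M_-$ at
$(v,0)$ are the vectors $(0,w)$, with $w$ in the unit sphere $S^m$
perpendicular to $v$ and the $J_iv$.

\begin{lemma}\label{top}
Let $k\leq3$. If \eqref{e1} and \eqref{e2} have a continuous solution on the
whole unit normal bundle of $M_-$, then $M_-$ is a Clifford variety.
\end{lemma}

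\begin{proof}
Proposition~\ref{point} gives a continuous family $J(w)$, $w\in S^m$, of
structures as in \eqref{model}, with $J(w)v=w$.

If $k=1$, the restriction of $J(w)$ to $\{v,w\}^{\perp}$ is an almost
complex structure on $S^m$. Hence $m=2$ or $6$, by Borel and
Serre~\cite{BS}.

If $k=2$, write $(\R^l,J_1)={\mathbb C}^{r+2}$, so that $m=2r+1$. The
complex orthogonal complements of $\{v,w\}$ form the bundle associated with
$U(r)\to U(r+1)\to S^{2r+1}$. For $r>0$, its clutching class generates
$\pi_{2r}(U(r))={\mathbb Z}/r!$, by Bott~\cite{Bo}. The family $J(w)$ is a
quaternionic structure on this bundle. So $r$ is even, and the class comes
from $\pi_{2r}(Sp(r/2))$, a stable group of order at most $2$. Hence $r=0$
or $2$, that is, $m=1$ or $5$.

If $k=3$, write $l=4r$, so that $m=4r-4$. The components of $\cQ(M_-)$ are
the Grassmannians of ${\mathbb H}^r$, and the identity of $S^m$ factors
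through one of them, as $w\mapsto J(w)\mapsto J(w)v$. The rational
cohomology of such a Grassmannian is generated in degrees at most $2r$.
Hence $4r-4\leq2r$, and $m=4$.

All five resulting cases are among the eight listed in Section 2.3.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be either focal submanifold of an isoparametric hypersurface with
four principal curvatures. Let $O$ be a continuous solution of \eqref{e1}
and \eqref{e2} on $U\cN$. If $m<N$ or $N\geq4$, it is enough that $O$ be
given on a nonempty connected open subset.
\begin{enumerate}
\item[(a)] $M$ is a Clifford variety.
\item[(b)] If $(m,N)\neq(5,2),(6,1),(9,6)$, then $O$ is Clifford. In
particular, $O$ is analytic and solves \eqref{e3} and \eqref{e4}. For a
global solution, $\cC$ is a Clifford sphere.
\item[(c)] The Clifford varieties with $(m,N)=(5,2),(6,1),(9,6)$ carry
smooth solutions of all four equations on the whole of $U\cN$ for which
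$\cC$ is not a round sphere.
\end{enumerate}
\end{theorem}

\begin{proof}
The case $m<N$ is Corollary~\ref{small}. In general, Proposition~\ref{point}
gives a continuous map $u\mapsto Q_u\in\cQ(M)$ with $Q_ux=n$.

By the classification and Lemma~\ref{exc}, $M$ is the $M_+$ or the $M_-$ of
a Clifford system. In the latter case $N=k$, and $M$ is a Clifford variety
by Lemma~\ref{five} if $k\geq4$, and by Lemma~\ref{top} if $k\leq3$. This
proves (a).

In (b) we now have $m\leq N+1$. By Proposition~\ref{list}(b) and (c), the
connected set $\cC$ lies in a Clifford sphere in $\cQ(M)$ of dimension at
most $m$. The vectors $Q_ux$ fill an open subset of a normal sphere, so that
dimension is $m$. By \eqref{plane}, the quartic of the corresponding
Clifford system is $G$. So $O$ is Clifford.

In (c), the varieties with $(m,N)=(5,2)$ and $(6,1)$ are the $M_-$ of the
systems with $l=8$ and $k=2$ and $1$. By \eqref{model} and
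Proposition~\ref{list}(d), $\cQ(M)$ is in the three cases the manifold
$$
U(4)/Sp(2),\qquad O(8)/U(4),\qquad (S^1\times S^9)/\{\pm1\},
$$
of dimension $6$, $12$ and $10$, respectively. Each dimension exceeds $m$.
Push a small disc of the Clifford sphere $\Sigma$ off $\Sigma$ inside
$\cQ(M)$, by a smooth $C^1$-small deformation, and call the resulting sphere
$\cC$. It shares an open set with $\Sigma$ and differs from it, so it is not
round. The map $M\times\cC\to U\cN$ is $C^1$-close to the diffeomorphism
$M\times\Sigma\to U\cN$, so it is a diffeomorphism.
Corollary~\ref{build} completes the proof.
\end{proof}

\begin{theorem}\label{single}
Suppose that $m<N$ or $N\geq4$, and that $\{m,N\}$ is not anomalous. Let $O$
solve any one of \eqref{e1}, \eqref{e2}, \eqref{e3}, \eqref{e4} on a
nonempty connected open subset of $U\cN$, with $m\neq2$ in the case of
\eqref{e4}. Then $M$ is a Clifford variety, and $O$ or $-O$ is Clifford. In
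the case of \eqref{e1}, $O$ itself is Clifford.
\end{theorem}

\begin{proof}
By the classification and the facts in Section 2.3, there are two
possibilities. Either $M$ is a Clifford variety with $m<N$ and $N\geq2m-1$,
or $M=M_-$ with $k\geq4$ and $l\geq3k$. Proposition~\ref{minus} excludes the
second, and Proposition~\ref{plus} applies to the first.
\end{proof}

\begin{remark}
For $N\leq3$ the local statements fail, even when all four equations are
assumed. Take $M=M_-$ with $k\leq3$ and $l$ divisible by $4$. Every
$w\in S^m$ equals $Jv$ for some $J$ as in \eqref{model}. This is clear for
$k=1,2$. For $k=3$, the quaternionic inner product of $v$ and $J_1J_2w$ is
real, so $\sigma$ may be taken to be a reflection. By Sard's theorem,
$J\mapsto Jv$ is a submersion somewhere. Corollary~\ref{build} then gives
local solutions of all four equations. Yet $M$ is not a Clifford variety
once $m>6$.
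\end{remark}

\begin{remark}
The sign in Theorem~\ref{single} is needed, because \eqref{e2} and
\eqref{e3} do not distinguish $O$ from $-O$. When $m=2$, the frames $P_ax$
and $P_an$ of Section 5.1 have the same connection form in all directions.
So the Clifford field composed with any constant rotation solves \eqref{e4}.
Nor can the condition on anomalous pairs simply be dropped. The pair $(9,6)$
appears in Theorem~\ref{main}(c). Also, on the $M_-$ with $(m,N)=(3,4)$ and
$P_0\cdots P_4=\pm I$, one has $P_aW_+\perp W_-$, so every $O$ solves
\eqref{e2} and \eqref{e3}.
\end{remark}

\end{document}
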